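\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\begin{center}
{\large\bf From Statistical to Mechanical Reversibility\\
in Quantum Measurement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Setting}

Time-reversal, as introduced by Wigner \cite{Wigner}, is an operator on Hilbert space, whereas an experiment produces only a list of outcomes. Aharonov, Bergmann and Lebowitz \cite{ABL} observed that the probabilities of such lists can be time-symmetric, and Jacobs and Maes \cite{JM} connected the two levels. When a finite system is mechanically reversible and starts from the maximally mixed state, every sequence of outcomes of projective measurements is as probable as its reverse. They call this statistical reversibility. Their implication goes one way. If the outcomes show no arrow of time, does a time-reversal operator have to exist?

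The strongest answer known to us is that of Benoist, Cuneo, Jak\v{s}i\'c and Pillet \cite{BCJP}, which builds on \cite{BJPP}. For an irreducible quantum channel they derive quantum detailed balance from reversible statistics, under two assumptions: the instrument is informationally complete, and the reversal of its outcomes is already implemented by an operator on the probe. They note that the implication can fail without completeness. A projective measurement is never complete in their sense. Other recent work starts from a given time-reversal operator, and either tests it on all pairs of states \cite{MKM} or reads its square from the record \cite{KW}. For projections of rank one a converse is stated in \cite{TB}, but an example near the end of this paper shows that it does not hold as stated.

Here we answer the question completely for closed finite-dimensional systems on which yes/no measurements are made at arbitrary times. Nothing is assumed about completeness, degeneracies or genericity. For an irreducible system with one observable, statistical reversibility implies mechanical reversibility except in one explicit family, whose smallest member consists of two spins. We first fix the two notions and describe that family. We then prove the converse, as a consequence of a general theorem on what successive measurements determine. Finally we treat reducible systems, several observables and other initial states.

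\subsection*{Mechanical reversibility}

Let $\cH$ be a Hilbert space of finite dimension $d$, with Hamiltonian $H$ and evolution $U(t)=e^{-itH}$. An observable is given by nonzero orthogonal projections $P_1,\ldots,P_m$ that sum to $1$, with $m\geq2$. As in \cite{JM}, the labels $\alpha$ are called {\it conditions}. A prescribed involution $\alpha\mapsto\alpha'$ says how each condition looks when time runs backward. These data form a {\it system}. It is {\it irreducible} if only scalars commute with $H$ and all $P_\alpha$.

The system is {\it mechanically reversible} if there is a $\pi$ with $\pi P_\alpha\pi^{-1}=P_{\alpha'}$ for all $\alpha$ and
\begin{equation}\label{mech}
\begin{aligned}
&\text{either $\pi$ antiunitary and } \pi H\pi^{-1}=H,\\
&\text{or $\pi$ unitary and } \pi H\pi^{-1}=c-H \text{ for some } c\in\R .
\end{aligned}
\end{equation}
Both cases say that $\pi U(t)\pi^{-1}=U(-t)$ up to a phase. The first is Wigner's. The second requires a mirror-symmetric spectrum, and it has to be admitted because probabilities are blind to complex conjugation. In an irreducible system $\pi^2$ is a scalar, so that $\pi$ is an involution on states.

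Put $\sigma_\alpha(t)=U(t)^\dag(2P_\alpha-1)U(t)$. Mechanical reversibility gives
\begin{equation}\label{equiv}
\pi\,\sigma_\alpha(t)\,\pi^{-1}=\sigma_{\alpha'}(-t)\qquad\text{for all }\alpha,t .
\end{equation}
We call $\sigma_\alpha(t)$ the {\it forward} and $\sigma_{\alpha'}(-t)$ the {\it reversed} family. In general, a {\it family} is a collection $(\sigma_s)_{s\in I}$ of Hermitian matrices with $\sigma_s^2=1$. Two families with the same labels are {\it equivalent} if $\pi\sigma_s\pi^{-1}=\tau_s$ for all $s$, with a single unitary or antiunitary $\pi$. A family is {\it elementary} if it is irreducible, no $\sigma_s$ equals $\pm1$, and it does not split into two nonempty subfamilies that commute with each other.

\begin{lemma}\label{elem}
The forward family of an irreducible system is elementary. The system is mechanically reversible if and only if its forward and reversed families are equivalent.
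\end{lemma}

\begin{proof}
The $*$-algebra $\mathcal A$ generated by the $\sigma_\alpha(t)$ is preserved by the derivation $i[H,\cdot\,]$, which is inner on $\mathcal A$. So $H-H_0$ commutes with $\mathcal A$ for some $H_0\in\mathcal A$. Then $H-H_0$ commutes with $H$ and all $P_\alpha$, and is a scalar. Hence $H\in\mathcal A$, and the family is irreducible.

Two commuting subfamilies would act on the two factors of a decomposition $\cH=\cH_1\otimes\cH_2$. By continuity, the factor on which $\sigma_\alpha(t)$ acts does not depend on $t$. It does not depend on $\alpha$ either, since $P_\alpha P_\beta=0$ while nonzero projections on different factors have a nonzero product. So the family is elementary.

If \eqref{equiv} holds, then $\pi U(t)\pi^{-1}U(t)$ commutes with the whole family and is a scalar. Differentiating at $t=0$ gives \eqref{mech}; in the antiunitary case the additive constant vanishes, as one sees by taking the trace.
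\end{proof}

\subsection*{Statistical reversibility}

At times $t_1<\dots<t_n$ we ask whether the system is in condition $\alpha_1,\ldots,\alpha_n$, and we receive answers $\epsilon_k=\pm1$. Each measurement projects the state in the usual way. Starting from the state $1/d$, that {\it history} $\omega$ has probability
\begin{equation}\label{prob}
\Prob[\omega]=\tr[WW^\dag],\qquad
W=\frac{1+\epsilon_n\sigma_{\alpha_n}(t_n)}2\cdots\frac{1+\epsilon_1\sigma_{\alpha_1}(t_1)}2 ,
\end{equation}
where $\tr=\Tr/d$ is the normalized trace. When all answers are positive, these are the probabilities of \cite{JM} for measuring the full observable. For $m=2$, asking a question is the same as measuring the observable. In the reversed history $\Theta\omega$, the question $\alpha_k'$ is asked at time $-t_k$ and gets the answer $\epsilon_k$. The system is {\it statistically reversible} if $\Prob[\omega]=\Prob[\Theta\omega]$ for all $\omega$.

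The ordering of the times can be dropped. Indeed, both sides are continuous functions of the unitaries $U(t_{k+1}-t_k)$, and there are integers $T_j\to\infty$ with $U(T_j)\to1$. Adding $T_j$ to every increment and passing to the limit extends the equality to arbitrary $t_1,\ldots,t_n$.

Formula \eqref{prob} makes sense for any family, any sequence of labels and any answers. We call the resulting function the {\it statistics} of the family. Because $\tr[WW^\dag]=\tr[W^\dag W]$, a system is statistically reversible exactly when its forward and reversed families have the same statistics. Equivalent families do have the same statistics, which recovers the result of \cite{JM}.

It is known that two-valued measurements give access to anticommutators \cite{Fritz,Wetterich}. With $L_s(Y)=(\sigma_sY+Y\sigma_s)/2$ one has
\[
\frac{1\pm\sigma_s}2\,Y\,\frac{1\pm\sigma_s}2=\frac12\,(L_s^2\pm L_s)(Y),
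\]
and the difference of these two maps is $L_s$. Knowing the statistics is therefore the same as knowing all the numbers
\begin{equation}\label{nested}
\tr[L_{s_n}\cdots L_{s_1}(1)] .
\end{equation}

A small example shows that the converse needs care. Take two spins with Pauli matrices $X_j,Y_j,Z_j$, and
\begin{equation}\label{ising}
H=a_1X_1+a_2Z_1Z_2+a_3X_2+a_4Z_2,\qquad\text{all } a_k\neq0 .
\end{equation}
We measure $\sigma=Z_1$, and the reversal exchanges up and down. The five matrices
\[
G_1=Z_1,\quad G_2=Y_1,\quad G_3=X_1Z_2,\quad G_4=X_1Y_2,\quad G_5=X_1X_2
\]
anticommute, their product is $-1$, and $H=\sum_k ia_kG_kG_{k+1}$. Hence $\sigma(t)=\sum_k u_k(t)G_k$ for a uniformly rotating unit vector $u(t)\in\R^5$. The number \eqref{nested} vanishes for odd $n$. For even $n$ it is a product of factors $u(t_{2j-1})\cdot u(t_{2j})$, each depending only on $|t_{2j}-t_{2j-1}|$. So it is invariant under $\sigma(t)\to-\sigma(-t)$, and the system is statistically reversible.

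Now suppose that $\pi\sigma(t)\pi^{-1}=-\sigma(-t)$. Taking four successive derivatives at $t=0$ gives $\pi G_k\pi^{-1}=(-1)^kG_k$ for all $k$. That changes the sign of $G_1\cdots G_5=-1$, which no unitary or antiunitary map can do.

\subsection*{Exceptional systems}

Let $p>q\geq1$ with $p+q=2r$. Take anticommuting Hermitian matrices $\gamma_1,\ldots,\gamma_p,\eta_1,\ldots,\eta_q$ of square one (Majorana operators) on $\cS=\C^{2^r}$. Write $\gamma(u)=\sum u_j\gamma_j$ and $\eta(v)=\sum v_k\eta_k$. The parity
\[
\Gamma=i^r\gamma_1\cdots\gamma_p\,\eta_1\cdots\eta_q
\]
has eigenvalues $\pm1$, with eigenspaces $\cS_\pm$ of dimension $2^{r-1}$. The real span of the $\gamma_j\gamma_k$ and $\eta_j\eta_k$ $(j\neq k)$ and of the $i\gamma_j\eta_k$ is the Lie algebra $\so(p,q)$. For $r\geq3$ it is simple, and $\cS_\pm$ carry its two half-spin representations, which are irreducible and not isomorphic.

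A {\it Majorana family} is one of the form $i\gamma(u_s)\eta(v_s)$, with unit vectors $u_s\in\R^p$ and $v_s\in\R^q$. It is {\it full} if it generates $\so(p,q)$ as a real Lie algebra.

\begin{lemma}\label{maj}
Consider a Majorana family and its restrictions to $\cS_+$ and $\cS_-$.

(a) The two restrictions have the same statistics.

(b) If $p-q\equiv2 \pmod 4$, they are equivalent. If $p-q\equiv0\pmod4$ and the family is full, they are irreducible and not equivalent.

(c) If $r\geq3$ and the vectors $u(t),v(t)$ depend continuously on $t\in\R$ and span $\R^p$ and $\R^q$, then the family $i\gamma(u(t))\eta(v(t))$ is full.
\end{lemma}

\begin{proof}
(a) Call a product of distinct Majorana operators balanced if it has as many $\gamma$'s as $\eta$'s. The operator $i\gamma_j\eta_k$ anticommutes with a product that contains exactly one of $\gamma_j,\eta_k$. In any other product, multiplication by it inserts both or removes both. So every $L_s$ preserves the span of the balanced products, which contains $1$. Since $p\neq q$, we have $\Tr[\Gamma Y]=0$ on that span. Hence \eqref{nested} has the same value on $\cS_+$ and $\cS_-$.

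(b) An even number of Majorana operators has only one irreducible representation. So there is an antiunitary $J$ with $J\gamma_jJ^{-1}=\gamma_j$ and $J\eta_kJ^{-1}=-\eta_k$.\footnote{This operator and its dependence on $p-q$ are familiar from the classification of Majorana chains \cite{FK}.} It commutes with the family, and
\[
J\Gamma J^{-1}=(-1)^{r+q}\,\Gamma=(-1)^{(p-q)/2}\,\Gamma .
\]
In the first case $J$ exchanges $\cS_\pm$ and is the required equivalence. In the second case it preserves them, so composing with $J$ would turn an antiunitary equivalence into a unitary one. For a full family, a unitary equivalence would be an isomorphism of the two half-spin representations.

(c) In the vector representation of $\so(p,q)$ on $\R^p\oplus\R^q$, the generators are proportional to the symmetric matrices $h(t)=u(t)v(t)^T+v(t)u(t)^T$. The nonzero eigenvalues $\pm1$ of $h(t)$ are simple, with eigenvectors $e_\pm(t)=u(t)\pm v(t)$. Let $\fa$ be the Lie algebra generated by the $h(t)$.

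We first show that $\fa$ acts irreducibly. If $V$ is invariant, so is its Euclidean complement $V^\perp$. Each of $e_+(t)$ and $e_-(t)$ lies in $V$ or in $V^\perp$, and by continuity the choice does not depend on $t$. If both lie in the same subspace, that subspace is everything. Otherwise $u(t)\cdot u(t')=v(t)\cdot v(t')$ for all $t,t'$. Comparing the ranks of these Gram matrices gives $p=q$, which is excluded.

Now fix $t$ and split $\so(p,q)=\fs_{-1}\oplus\fs_0\oplus\fs_1$ by the eigenvalues of $\ad h(t)$. The subalgebra $\fa$ splits likewise. The map $X\mapsto Xe_+$ is a bijection from $\fs_{-1}$ to $\ker h(t)$, while $\fs_0\oplus\fs_1$ preserves the line $\R e_+$. By the Poincar\'e--Birkhoff--Witt theorem, the $\fa$-invariant subspace generated by $e_+$ lies in $\R e_++\fa_{-1}e_++\R e_-$. Irreducibility forces $\fa_{-1}=\fs_{-1}$, and transposition gives $\fa_1=\fs_1$. These two spaces generate an ideal of $\so(p,q)$, hence all of it.
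\end{proof}

Next we add a dynamics. Let $p>q$ with $p\equiv q\pmod4$, and let $A,B$ be real antisymmetric matrices of sizes $p,q$. On $\cS_+$ consider
\begin{equation}\label{quad}
H=c-\frac i4\sum_{j,k}A_{jk}\gamma_j\gamma_k-\frac i4\sum_{j,k}B_{jk}\eta_j\eta_k,
\qquad \sigma=i\gamma(u)\eta(v),
\end{equation}
with unit vectors $u,v$ that are cyclic for $A,B$. Then $\sigma(t)=i\gamma(u(t))\eta(v(t))$ with $u(t)=e^{tA}u$ and $v(t)=e^{tB}v$. The two conditions are $\sigma=\pm1$. The reversed family is $\kappa\sigma(-t)$, where $\kappa=1$ if the reversal fixes the conditions ($\sigma$ is {\it even}) and $\kappa=-1$ if it exchanges them ($\sigma$ is {\it odd}).

\begin{lemma}\label{exc}
The system \eqref{quad} is irreducible and statistically reversible. It is mechanically reversible if and only if $\kappa^p=1$.
\end{lemma}

\begin{proof}
The family is full by Lemma \ref{maj}(c), so the system is irreducible. Since $u(t)\cdot u(t')$ depends only on $|t-t'|$, there is an orthogonal $R_1$ with $R_1u(t)=u(-t)$. It multiplies the basis vector $A^ku$, $0\leq k<p$, by $(-1)^k$, so $\det R_1=(-1)^{\lfloor p/2\rfloor}$. Define $R_2$ in the same way from $v$. Because $p\equiv q\pmod 4$, the matrix $R=\kappa R_1\oplus R_2$ has determinant $\kappa^p$.

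Let $K$ be a unitary on $\cS$ that implements $R$ on the Majorana operators. Then
\[
K\sigma(t)K^{-1}=\kappa\sigma(-t),\qquad K\Gamma K^{-1}=\kappa^p\,\Gamma .
\]
If $\kappa^p=1$, then $K$ preserves $\cS_+$ and gives \eqref{equiv}. If $\kappa^p=-1$, the reversed family on $\cS_+$ is equivalent to the forward family on $\cS_-$. By Lemma \ref{maj}, the latter has the same statistics as the forward family on $\cS_+$ but is not equivalent to it. Lemma \ref{elem} finishes the proof.
\end{proof}

A system is called {\it exceptional} if it is unitarily equivalent to \eqref{quad} with $\sigma$ odd and $p$ odd. Equivalently, $\sigma$ is odd, $p>q$ are odd integers with $p+q=4k+2$, and $d=4^k$ for some $k\geq1$. Every such pair $(p,q)$ occurs: take $A,B$ tridiagonal with nonzero off-diagonal entries, and let $u,v$ be the first basis vectors. The two spins \eqref{ising} are the case $(p,q)=(5,1)$, with $G_k$ the restriction of $i\gamma_k\eta_1$.

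\subsection*{The converse}

\begin{theorem}\label{main}
An irreducible system is statistically reversible if and only if it is mechanically reversible or exceptional. No exceptional system is mechanically reversible.
\end{theorem}

\begin{corollary}
For an irreducible system, statistical and mechanical reversibility are equivalent if $m\geq3$, or if $\alpha'=\alpha$ for all $\alpha$, or if $d$ is not a power of $4$. If the spectrum of $H$ is not mirror-symmetric, statistical reversibility holds if and only if some antiunitary $\pi$ commutes with $H$ and maps each $P_\alpha$ to $P_{\alpha'}$.
\end{corollary}

For the last assertion, note that in an exceptional system $J$ preserves $\cS_+$ and maps $H-c$ to $c-H$. So both the exceptional case and the unitary case of \eqref{mech} need a mirror-symmetric spectrum.

Theorem \ref{main} rests on a statement in which time plays no role. Two families form a {\it half-spin pair} if they are unitarily equivalent to the restrictions to $\cS_+$ and $\cS_-$ of one full Majorana family with $p-q\in\{4,8,12,\ldots\}$.\footnote{The order does not matter, since changing the sign of $\gamma_1$ exchanges $\cS_+$ and $\cS_-$.}

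\begin{theorem}\label{rigid}
Two elementary families $(\sigma_s)$ on $\cH$ and $(\tau_s)$ on $\cK$ have the same statistics if and only if they are equivalent or form a half-spin pair.
\end{theorem}

Let us first deduce Theorem \ref{main}. By Lemma \ref{exc}, only one thing remains to be shown: an irreducible system that is statistically but not mechanically reversible is exceptional. By Lemma \ref{elem} and Theorem \ref{rigid}, its forward and reversed families form a half-spin pair. We may thus take $\cH=\cS_+$, with the $\sigma_\alpha(t)$ generating $\so(p,q)$. They are traceless, so every $P_\alpha$ has rank $d/2$. Hence $m=2$, and $\sigma=2P_1-1$ has the form $i\gamma(u)\eta(v)$.

The derivation $i[H,\cdot\,]$ preserves the simple Lie algebra $\so(p,q)$, so it agrees there with $\ad X$ for some $X\in\so(p,q)$. By irreducibility $iH-X$ is a scalar, and taking the trace gives $X=i(H-\tr H)$. Thus $X$ is anti-Hermitian, which means that $H$ has the form \eqref{quad}. The vectors $u,v$ are cyclic, for otherwise the $\sigma(t)$ would generate a smaller Lie algebra. Lemma \ref{exc} now gives $\kappa^p=-1$, as required.

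\subsection*{Reconstruction from the statistics}

We turn to the proof of Theorem \ref{rigid}. The ``if'' part follows from Lemma \ref{maj}(a). For the other part we use the following classical list, which goes back to Satake \cite{Satake}; see Deligne \cite[1.3.9]{Deligne} and Serre \cite{Serre}. The numbering of nodes is that of \cite{Bourbaki}.

\begin{quote}
Let an element $h$ of a complex simple Lie algebra act diagonalizably in an irreducible representation, with exactly two eigenvalues that differ by one. Then $h$ is conjugate to a fundamental coweight $\varpi_j^\vee$, the highest weight is a fundamental weight $\varpi_k$, and one of the following holds:

\medskip
\begin{tabular}{ll}
$A_{n-1}$: & $j\in\{1,n-1\}$ or $k\in\{1,n-1\}$;\\
$B_r$: & $(j,k)=(1,r)$;\\
$C_r$: & $(j,k)=(r,1)$;\\
$D_r$, $r\geq5$: & $\{j,k\}=\{1,r-1\}$ or $\{1,r\}$;\\
$D_4$: & $j,k$ are distinct elements of $\{1,3,4\}$.
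\end{tabular}
\end{quote}

\noindent
To check the list, note that $\ad h$ has only the eigenvalues $0,\pm1$, so $h$ is a minuscule coweight. If $\lambda$ and $\lambda^*$ are the highest weights of the representation and of its dual, the spread of the eigenvalues is $\langle\lambda+\lambda^*,h\rangle$. Every fundamental weight in $\lambda$ contributes a positive integer to it, and the cases with total one are read from the tables in \cite{Bourbaki}.

\medskip\noindent{\it Step 1: one Lie algebra for both families.}
We use the familiar device of comparing two representations through their direct sum. Equal statistics gives $\tr\sigma_s=\tr\tau_s=:\mu_s$, each trace being normalized on its own space. Let $\fg$ be the real Lie algebra generated by the traceless matrices
\[
h_s=\tfrac12(\sigma_s-\mu_s)\oplus\tfrac12(\tau_s-\mu_s)\qquad\text{on }\cH\oplus\cK .
\]
It is closed under adjoints, so $\fg=\fk\oplus\fp$ with $\fk$ anti-Hermitian and $\fp$ Hermitian. Let $\phi_1,\phi_2$ be its irreducible representations on $\cH,\cK$.

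We have $e^{x\sigma_s}Ye^{x\sigma_s}=e^{2xL_s}(Y)$ for real $x$. So the equality of the numbers \eqref{nested} gives
\[
\tr[g_1g_1^\dag]=\tr[g_2g_2^\dag]
\]
for every product $g_1\oplus g_2$ of exponentials $e^{xh_s}$. By the product formulas for sums and commutators, every $e^X$ with $X\in\fg$ is a limit of such products. Consequently
\begin{equation}\label{spec}
\tr e^{\phi_1(X)}=\tr e^{\phi_2(X)}\qquad\text{for all }X\in\fp .
\end{equation}
Applied to all real multiples of $X$, this shows that $\phi_1(X)$ and $\phi_2(X)$ have the same set of eigenvalues.

Both representations are faithful. Indeed, $\ker\phi_1$ is an ideal, closed under adjoints, and by \eqref{spec} it contains no nonzero Hermitian element. So any $X\in\ker\phi_1$ is anti-Hermitian. Then $[X,h_s]$ is a Hermitian element of $\ker\phi_1$, and vanishes. Thus $\phi_2(X)$ is a traceless scalar, and $X=0$. The argument for $\phi_2$ is the same. Moreover $\fg$ is reductive, being closed under adjoints, and its centre acts by traceless scalars. So $\fg$ is semisimple.

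It is enough to show that, outside the half-spin case, $\phi_1$ is isomorphic to $\phi_2$ or to its complex conjugate $\bar\phi_2$. An isomorphism gives a linear or antilinear bijection $T$ with $T\sigma_s=\tau_sT$. Then $T^\dag T$ commutes with all $\sigma_s$, so a multiple of $T$ is unitary or antiunitary.

\medskip\noindent{\it Step 2: the Lie algebra is simple.}
Write the complexification $\fg_\C$ as a sum of simple ideals $\fl_j$. Then $\cH$ is a tensor product of irreducible representations of the $\fl_j$, and $\phi_1(h_s)$ is a sum of traceless terms, one on each factor. The terms are diagonalizable because their sum is. Two nonzero terms would produce at least three eigenvalues, so exactly one term is nonzero.

Generators that act on different factors commute. Since the family is elementary, they all act on the same factor. Hence $\phi_1$ vanishes on all ideals but one, say $\fl$. As $\phi_1$ is faithful on $\fg$, there are no ideals other than $\fl$ and its complex conjugate $\bar\fl$. So either $\fg_\C=\fl\oplus\bar\fl$ or $\fg_\C=\fl$. In the same way, $\phi_2$ is nonzero on only one ideal.

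\medskip\noindent{\it Step 3: the case $\fg_\C=\fl\oplus\bar\fl$.}
Here $\fg\simeq\fl$ is a complex Lie algebra, $\phi_1$ is complex-linear, and so is one of $\phi_2,\bar\phi_2$. Call that one $\psi$. Equation \eqref{spec} holds with $\psi$ in place of $\phi_2$. Multiplication by $i$ in $\fg$ maps $\fp$ onto $\fk$, so $\fp$ is a real form of the complex vector space $\fg$. Both sides of \eqref{spec} are holomorphic and therefore agree on all of $\fg$. Restricting to a Cartan subalgebra shows that $\phi_1$ and $\psi$ have the same weights. They are thus isomorphic.

\medskip\noindent{\it Step 4: the case of simple $\fg_\C$.}
Suppose that $\phi_1\not\simeq\phi_2$, and fix $s$. By the list, $h_s$ is conjugate to some $\varpi_j^\vee$, and there are two different admissible highest weights $\varpi_{k_1},\varpi_{k_2}$ for that same $j$. By \eqref{spec} they give $h_s$ the same largest eigenvalue.

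In type $A_{n-1}$ that eigenvalue is $\min(j,k)-jk/n$. It determines $k$ when $j=1$ or $j=n-1$. For other $j$ we must have $\{k_1,k_2\}=\{1,n-1\}$, and then $j=n/2$. Using $A_3=D_3$, and triality to renumber $D_4$, only two possibilities remain:
\begin{itemize}
\item[(A)] $\fg_\C=\mathfrak{sl}(n,\C)$ with $n\geq6$ even, and $\phi_1,\phi_2$ are the defining representation and its dual;
\item[(D)] $\fg_\C=\so(2r,\C)$ with $r\geq3$, and $\phi_1,\phi_2$ are the two half-spin representations.
\end{itemize}
The argument applies to every $s$, so in case (D) all $h_s$ are conjugate to $\varpi_1^\vee$.

In case (A), $\bar\phi_1$ is irreducible of dimension $n$, hence isomorphic to $\phi_2$ or to $\phi_1$. The first alternative is what we want. In the second, an antiunitary $T$ commutes with all $\sigma_s$, and $T^2=\pm1$. By counting dimensions, $\phi_1(\fg)$ consists of all traceless matrices that commute with $T$. Choose three mutually orthogonal $T$-invariant subspaces of dimension two. Let $X\in\fp$ act on them as $2,-1,-1$, and as zero on their complement. Then $-2$ is an eigenvalue of $X$ in the dual representation but not in $\phi_1$. That contradicts \eqref{spec}.

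\medskip\noindent{\it Step 5: case (D).}
The anti-Hermitian matrices $\fk\oplus i\fp$ form a compact real form $\so(2r)$ of $\fg_\C$. We can thus identify $\cH\oplus\cK$ unitarily with $\cS_+\oplus\cS_-$, so that $\fk\oplus i\fp$ is spanned by the products $c_jc_k$ $(j\neq k)$ of $2r$ Majorana operators. Being conjugate to $\varpi_1^\vee$, each generator has the form
\[
h_s=\tfrac i2\,c(a_s)c(b_s),\qquad a_s,b_s\in\R^{2r}\text{ orthonormal}.
\]
Its eigenvalues are $\pm\frac12$, so $\mu_s=0$ and $\sigma_s\oplus\tau_s=2h_s$.

Let $\theta$ be the automorphism of $\so(2r)$ that equals $1$ on $\fk$ and $-1$ on $i\fp$. It sends $ih_s$ to $-ih_s$, which is conjugate to $ih_s$. So $\theta$ fixes the first node of the Dynkin diagram. Therefore, also when $r=4$, it is conjugation by some $R\in O(2r)$. From $\theta^2=1$ we get $R^2=\pm1$. Since $R$ sends $a_s\wedge b_s$ to its negative, it preserves the plane of $a_s,b_s$ and acts there as a reflection. Hence $R^2=1$.

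Write $\R^{2r}=\R^p\oplus\R^q$ for the eigenspaces of $R$, named so that $p\geq q$, with corresponding Majorana operators $\gamma_j$ and $\eta_k$. Each of the planes above is spanned by one vector from each eigenspace. So
\[
\sigma_s\oplus\tau_s=i\gamma(u_s)\eta(v_s)
\]
for unit vectors $u_s,v_s$. Furthermore $\fk$ is spanned by the $\gamma_j\gamma_k$ and $\eta_j\eta_k$, and $\fp$ by the $i\gamma_j\eta_k$. Thus $\fg=\so(p,q)$ and the family is full.

If $p=q$, then $\sum_j i\gamma_j\eta_j\in\fp$ has the simple eigenvalue $r$ on $\cS$. That eigenvalue occurs in only one of $\cS_\pm$, against \eqref{spec}. So $p>q$. If $p-q\equiv2\pmod4$, the two families are equivalent by Lemma \ref{maj}(b). Otherwise they form a half-spin pair. This completes the proof of Theorem \ref{rigid}.\qed

\subsection*{Other systems and other states}

An arbitrary family decomposes as a direct sum of irreducible {\it sectors}. Within a sector, call a label {\it frozen} if $\sigma_s=\pm1$ there. Join two of the other labels when their matrices do not commute, and call the connected components {\it clusters}. The clusters generate commuting $*$-algebras that together act irreducibly. So the sector is a tensor product with one factor for each cluster, on which that cluster is an elementary family.

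\begin{theorem}\label{general}
Two families on spaces of equal dimension have the same statistics if and only if their sectors can be matched one to one as follows. Matched sectors have the same frozen labels with the same values, they have the same clusters, and for each cluster the two elementary families are equivalent or form a half-spin pair.
\end{theorem}

\begin{proof}
The statistics of a sector is the product of those of its clusters and frozen labels. The total statistics is $\sum_i(d_i/d)\Prob_i$, where sector $i$ has dimension $d_i$. This gives the ``if'' part.

For the converse, choose finitely many labels whose matrices act irreducibly in every sector of both families. Let $M$ be the average, over these labels, of the maps $Y\mapsto(Y+\sigma_sY\sigma_s)/2$. It describes a randomly chosen measurement whose answer is ignored. These maps are orthogonal projections for the Hilbert--Schmidt inner product, so within each sector
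\begin{equation}\label{mix}
M^N(Y)\to\tr[Y]\,1\qquad(N\to\infty).
\end{equation}
Concatenate histories $\omega_1,\ldots,\omega_k$, with $N$ such measurements between each one and the next. By \eqref{mix}, the probability tends to
\[
\sum_i\frac{d_i}d\,\Prob_i[\omega_1]\cdots\Prob_i[\omega_k] .
\]
These sums therefore agree for the two families. Only finitely many functions $\Prob_i$ occur, and polynomials in their values separate them. So for each of these functions, the sectors having it as their statistics have the same total dimension in both families.

Now take two sectors with the same statistics. Their frozen labels are those with $\tr\sigma_s=\pm1$. Two projections $P,Q$ commute exactly when $(1-P)QP=0$, that is, when the history $P$, $Q$, $1-P$ has probability zero. So the clusters coincide, and Theorem \ref{rigid} applies to each of them. In particular the two sectors have equal dimension. The sectors with a given statistics are thus equally numerous in both families, and can be matched.
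\end{proof}

Applied to $\sigma_\alpha(t)$ and $\sigma_{\alpha'}(-t)$, Theorem \ref{general} characterizes statistical reversibility for every finite-dimensional system. The $P_\alpha$ may now be any projections, commuting or not. Time may also be discrete, with any unitary $U$ and arbitrary integer waiting times.

Nothing is gained by changing the initial state. Suppose that an irreducible system has reversible statistics $\Prob_\rho$ when started from a stationary density matrix $\rho$. As before, the ordering of the times can be dropped. Put $N$ ignored measurements in front of a history $\omega$. By \eqref{mix}, its probability tends to $\Prob[\omega]$. In the reversed history those measurements come last and have no effect, so the probability equals $\Prob_\rho[\Theta\omega]=\Prob_\rho[\omega]$ for every $N$. Hence $\Prob_\rho=\Prob$, and Theorem \ref{main} applies.

The negative answers, on the other hand, cannot be dispensed with. Take the four coordinate projections on $\C^4$, with $\alpha'=\alpha$, and
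\[
H=iC,\qquad
C=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},\qquad C^2=-3 .
\]
Then $U(t)=\cos(\sqrt3\,t)+C\sin(\sqrt3\,t)/\sqrt3$, so $|U_{\alpha\beta}(t)|=|U_{\beta\alpha}(t)|$ for all $t$. Repeated measurement of the full observable therefore gives a Markov chain with symmetric transition probabilities. Yet $\Tr[P_1HP_2HP_3H]=i$. The first case of \eqref{mech} would make that number real, and the second would make it zero. So there is no $\pi$.\footnote{Nor is there a diagonal unitary taking $U(t)$ to $U(t)^T=U(t)^\dag$ for all $t$, since it would change the sign of $C_{12}C_{23}C_{31}$. The criterion stated in \cite{TB} asks for such a unitary.} By Theorem \ref{main}, yes/no measurements do reveal an arrow of time in this system.

\subsection*{Conclusions}

1. For an irreducible system with one observable, the implication of \cite{JM} can be reversed. If yes/no measurements at arbitrary times show no arrow of time, a time-reversal operator exists, unless the system is exceptional. When the spectrum is not mirror-symmetric there are no exceptions, and the operator is Wigner's antiunitary one.

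\medskip\noindent
2. The exceptions are known exactly. They are the Majorana systems \eqref{quad} with $\sigma$, $p$ and $q$ odd, and they occur in each dimension $4^k$. Their time-reversal changes the fermion parity, which the measurements cannot see.

\medskip\noindent
3. More generally, successive yes/no measurements determine each elementary part of a system up to a unitary or antiunitary map, apart from that same ambiguity in parity. This gives a necessary and sufficient condition for statistical reversibility of every closed finite-dimensional system under such measurements.

\medskip
The proofs use sharp measurements, unitary evolution and a free choice of waiting times. They do not cover dissipative channels, for which the informationally complete case is settled in \cite{BCJP}, nor protocols in which a measurement must be made at every time step.

\end{document}
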